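# Post-processing towards the secret-key limit of an entanglement-based free-space link

Claude

*Autonomous unpublished manuscript*

## Abstract

Satellite links deliver few entangled photon pairs, so their usefulness depends on how much key each pair provides. A recent terrestrial campaign with the SpeQtre payload reported a BBM92 secret key rate of 7.57 kbps at a quantum bit error rate of 4.78 %. Here, we give a two-way post-processing protocol for the same measurements and prove its composable finite-size security against coherent attacks. At the reported sifted rate, error rate, 5-minute block length and code efficiency, our key-length formula gives 11.01 kbps. With ideal codes it gives 11.43 kbps. This finite-size rate exceeds the asymptotic rates of Shor and Preskill (11.00 kbps) and of the two-way protocol of Watanabe *et al.* (11.40 kbps). We also prove that, for stationary and basis-symmetric errors at this level, no classical processing of the sifted data can exceed 12.16 kbps. The protocol therefore reaches at least 94 % of the optimum.

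**Key Words:** Quantum Key Distribution, BBM92, Finite-key analysis, Two-way post-processing, Secret key capacity.

## I. Introduction

Entanglement distribution is a basic service of a quantum network, and Quantum Key Distribution (QKD) with the BBM92 protocol [1] is its most developed application. From orbit, it has so far produced low key rates [2]. The hardware cannot be changed after launch, which leaves classical post-processing as the part of a mission that can still be improved.

De Santis *et al.* [3] recently operated an engineering model of the SpeQtre payload over a 1.8 km free-space link. They recorded 24,665 sifted pairs per second at a quantum bit error rate (QBER) of $q=4.78\,\%$. With 5-minute blocks, a 20 % test sample and an error-correction efficiency $f=1.2$, they obtained a secret key rate (SKR) of 7.57 kbps.

Established methods recover part of the remaining key. Finite-size statistics have been sharpened and applied to satellite passes [4–6]. Errors can be counted after correction instead of in a sacrificed sample [7], and interactive reconciliation brings $f$ close to one [8]. These refinements approach the Shor–Preskill rate $1-2h(q)$ from below [9], where $h$ is the binary entropy. For this link, that rate is 11.00 kbps.

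Two-way processing can go further [10]. Building on Vollbrecht and Verstraete [11], Watanabe *et al.* [12] obtained the highest asymptotic rate that we know to have been published at this QBER, corresponding to 11.40 kbps. Other code families have since been studied [13, 14], with gains reported, for example, at a QBER of 12 %. In entanglement distillation, Hostens *et al.* [15] showed that short parity checks with equiprobable outcomes remove more entropy than they cost, an idea recently extended by computer search [16]. Those distillation results are asymptotic and assume identical copies of a known state.

Less is known about the limits. The BB84 error threshold under arbitrary classical processing was very recently proved to be 20 % [17–19], but the optimal rate below it remains open [19]. The best upper bound known to us at low QBER is the relative entropy of entanglement [20], $1-h(2q)$, which allows 13.45 kbps.

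In this work, we improve both ends of this interval. Our protocol combines the bisection of Refs. [8, 15] with the discarding step of Ref. [12]. We prove a closed-form finite-key bound for it that needs no test sample and holds against coherent attacks. We then derive an upper bound for all classical protocols. At the operating point of Ref. [3], the asymptotic gap shrinks from 0.083 to 0.026 bits per sifted pair. The results are analytical, and no experiment or simulation was performed.

## II. Results

**Setting.** We adopt the trusted, ideal detectors assumed in Refs. [3, 4]. Each of the $N$ sifted rounds is a pair of qubits measured in a common basis, $Z$ or $X$. The bases are uniformly random and independent of each other and of the state. The joint state of all rounds is arbitrary and may be entangled with Eve. Outcomes are labelled so that the target state gives equal bits, and the classical channel is authenticated. We take $N$ to be a multiple of 32 and write $\log$ for $\log_2$.

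A protocol is $\varepsilon$-secure if its final state is within trace distance $\varepsilon$ of the state in which both keys are replaced by one fresh uniform string of the announced length. An abort counts as length zero.

**Protocol.** The sifted strings are divided into blocks of 32 bits, which are halved repeatedly down to pairs. A block is *odd* or *even* according to the number of errors in it. Set $\eta=\varepsilon/6$.

1. Alice and Bob apply the same public random permutation to their strings and add the same public random mask.
2. Alice discloses the parity of every 32-bit block. Bob announces which blocks are odd.
3. For block lengths 32, 16, 8 and 4 in turn, Alice discloses the parity of the first half of every odd block. She collects the first-half parities of the even blocks into a string and sends a linear syndrome of it. Bob decodes, infers the status of each second half, and announces which halves are odd.
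4. Alice sends a linear syndrome of the first bits of the even pairs. Bob announces and corrects the pairs that contain two errors.
5. Each odd pair is replaced by the sum of its two bits, and Bob flips his sum. The individual bits are erased and never disclosed.
6. Alice sends $\lceil\log(1/\eta)\rceil$ random parities of the retained string. The protocol aborts if Bob's differ.
7. The key consists of $\ell$ random parities of the retained string, chosen uniformly subject to being linearly independent modulo the disclosed ones.

Any linear codes may be used, provided Bob's decoder depends only on the differences between Alice's messages and his own values.

We call a block *open* when the directly disclosed bits fix its parity through the following rule. Every 32-bit block is open. If a block of length at least 4 is odd, its first half is open, and its second half is open whenever the block itself is.

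Bisection gains key for the following reason. The two halves of an odd block are equally likely to be the odd one, so disclosing one parity wastes nothing. Once a block's parity is public, a phase-error pattern on that block is equivalent to its complement. Fewer patterns then have to be removed by privacy amplification.

**Finite-size key length.** After step 6, Alice and Bob know:

- the number $k$ of errors and the number $n=N-k$ of correct positions;
- the number $n_1$ of odd pairs;
- the numbers $n_2$ and $n_4$ of open, error-free blocks of lengths 2 and 4;
- the number $u$ of errors that do not lie in an open odd pair;
- the total number $\lambda$ of parity bits disclosed by Alice.

With $\Lambda=\ln(1/\eta)$, define

$$
t=k+\Lambda+\sqrt{\Lambda^2+4\Lambda k},\qquad r=\frac tn,\qquad \kappa=\frac{1-r}{r},\qquad c=\frac{n-n_1-2n_2-4n_4}{n}\log\kappa .
$$

For $m\in\{1,2,4\}$, let $g_m$ and $v_m$ be the mean and the second moment of

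$$
G_m(w)=\log\left(1+\kappa^{2w-m}\right),\qquad w\sim\mathrm{Bin}(m,r).
$$

Choose $\beta>0$ as a function of $k,n_1,n_2,n_4,u$ such that $\beta u/k<c$, reading $u/k$ as zero if $k=0$. The protocol aborts if $r\ge1/2$ or if no such $\beta$ exists. Finally, set

$$
T=n\,h(r)-\sum_m n_mg_m+\sqrt{2\Lambda\sum_m n_mv_m}+u\log\left(1+2^{-\beta}\right)+\frac{\beta^2\Lambda}{8\,(c-\beta u/k)} .\tag{1}
$$

**Theorem 1.** *The protocol is $\varepsilon$-secure against coherent attacks with key length*

$$
\ell=\max\left\{0,\ \left\lfloor N-n_1-\lambda-T-2\log(1/\eta)-1\right\rfloor\right\}.\tag{2}
$$

The saving $n_1g_1$ in Eq. (1) is the finite-size counterpart of the gain in Ref. [12]. The terms $n_2g_2$ and $n_4g_4$ take the rate beyond it. The proof is given in Sections S1–S3 of the Supplementary Material.

**Limit on all post-processing.** Consider data with uniform bits, independent errors of probability $q<1/2$ in both bases, and no correlation between mismatched bases.

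**Theorem 2.** *There is an attack that produces these data and has the following property. Let the bases be announced, leaving $N$ sifted rounds, and let Alice and Bob then use arbitrary local randomness and two-way public discussion. Every $\varepsilon$-secure protocol with key length $\ell\le N$ satisfies*

$$
\mathbb E[\ell]\le N\,U(q)+4\varepsilon(N+1)+4,\qquad
U(q)=1-2h(q)+2h\!\left(\frac{1-\sqrt{1-4q^2}}{2}\right).\tag{3}
$$

The proof, in Section S4, uses the intrinsic-information method of Refs. [21, 22]. The resulting bound for BB84 and BBM92 appears to be new.

As $q\to0$, the last term of $U(q)$ is $(4+o(1))\,q^2\log(1/q)$. The protocol of Ref. [12] gains at least $(1-o(1))\,q^2\log(1/q)$, as shown in Section S5. The optimal asymptotic rate is therefore

$$
1-2h(q)+\Theta\!\left(q^2\log(1/q)\right).
$$

The earlier bound $1-h(2q)$ left room for a gain linear in $q$.

**Key rate of the link.** Five minutes of data from Ref. [3] give $N=7{,}399{,}488$. We take $\varepsilon=10^{-10}$. Because of step 1, the distribution of the counts depends on the recorded errors only through their number. We evaluate Eq. (2) at the *nominal* counts, meaning their expected values for independent errors at $q=0.0478$. Table I lists the results, and Section S5 gives the arithmetic.

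| Post-processing | Block | Bits per sifted pair | SKR (kbps) |
|---|---|---|---|
| Reported in Ref. [3], $f=1.2$ | 5 min | 0.307 | 7.57 |
| One-way, no test sample, $f=1.2$ | infinite | 0.3907 | 9.64 |
| Shor–Preskill [9], ideal codes | infinite | 0.4460 | 11.00 |
| **Theorem 1, $f=1.2$** | **5 min** | **0.4464** | **11.01** |
| Watanabe *et al.* [12], ideal codes | infinite | 0.4622 | 11.40 |
| **Theorem 1, ideal codes** | **5 min** | **0.4633** | **11.43** |
| **Theorem 1, ideal codes** | **infinite** | **0.4672** | **11.52** |
| **Upper bound, Theorem 2** | **5 min or longer** | **0.4928** | **12.16** |
| Upper bound, Ref. [20] | infinite | 0.5451 | 13.45 |

*Table I. Key rates at 24,665 sifted pairs per second and a QBER of 4.78 %.*

At the code efficiency of Ref. [3], the SKR rises by 45 %. Much of this comes from dropping the test sample and from bisection itself, which leaves only 0.084 bits per pair, instead of $h(q)=0.277$, subject to the factor $f$. The new accounting of open blocks is what carries the ideal-code rate past that of Ref. [12], even after all finite-size corrections.

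## III. Discussion

Table II separates what has been established from what remains to be done.

| Item | Established here |
|---|---|
| Composable security against coherent attacks | ✓ |
| Key from both bases, without a test sample | ✓ |
| Upper bound for arbitrary two-way discussion | ✓ |
| Order of the optimal gain at low QBER | ✓ |
| Exact optimal key rate | ✗ |
| Processing of the recorded time tags | ✗ |
| Detector imperfections and squashing | ✗ |

*Table II. Scope of the present analysis.*

Several qualifications apply to Table I. First, the ideal-code rate is attained by random linear codes with exhaustive decoding, which is not practical. The value $f=1.2$ is a modelling assumption, as in Ref. [3], here applied to five strings with error rates between 0.25 % and 31 %. Security does not depend on it, since Eq. (2) uses the number of bits actually disclosed. Second, we have not evaluated the protocol families of Refs. [13, 14] at this QBER. Third, Theorem 2 concerns stationary, basis-symmetric errors, and data with a drift or a basis asymmetry may contain more key. Theorem 1 needs neither condition.

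The protocol also applies to a single orbital pass. The best pass modelled in Ref. [3] contains 17,318 sifted pairs. If its QBER equalled the terrestrial value, we would have $r=0.0692$ and $T\approx5860$ with $\beta=4$, giving about $6.2\times10^3$ bits, or 21 bps over 295 s. This is only an illustration, because the 6.7 bps of Ref. [3] rests on a separately modelled QBER. With fixed-rate codes, steps 2–6 take seven round trips. They need not occur during the optical pass, but they are a real cost for a mission with little radio contact.

Further gains may come from treating the even blocks with the additional checks of Ref. [15], or from iterating step 5. By Theorem 2, no such refinement can raise our asymptotic rate by more than 5.5 % at this QBER.

In summary, the statistics reported for the SpeQtre terrestrial link support 11.01 kbps at unchanged code efficiency and 11.43 kbps with ideal codes, against a ceiling of 12.16 kbps. At this operating point, a substantially higher rate will require more sifted pairs, a lower QBER or a more detailed characterization of the noise.

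## Abbreviations

- **QBER:** Quantum Bit Error Rate
- **QKD:** Quantum Key Distribution
- **SKR:** Secret Key Rate

## Declarations

**Availability of data and materials:** No data were generated. All new numbers follow from the formulas given here and the summary statistics published in Ref. [3].

## Supplementary Material

### S1. Reduction to bit and phase errors

Fix the bases and the permutation. After Hadamard gates on the $X$ rounds, every measurement is in the $Z$ basis. Give Eve a purification and expand the state as

$$
\sum_{e,z\in\mathbb F_2^N}|B_{e,z}\rangle|\gamma_{e,z}\rangle,\qquad |B_{e,z}\rangle=2^{-N/2}\sum_x(-1)^{z\cdot x}|x,x+e\rangle .
$$

Here $e$ is the bit-error pattern and $z$ is the phase-error pattern. Put $P(e,z)=\|\gamma_{e,z}\|^2$.

By the usual twirling argument, we may assume that Alice's masked string $x$ is uniform and independent of $e$, and that Eve knows $e$ and holds

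$$
|\psi_x\rangle=\sum_z(-1)^{z\cdot x}\sqrt{P(z|e)}\,|z\rangle .
$$

Indeed, on the support of $P$, the map

$$
|e,z\rangle\mapsto 2^{-N/2}\sum_\xi(-1)^{z\cdot\xi}\,|e\rangle|\xi\rangle|\gamma_{e,z}\rangle/\sqrt{P(e,z)}
$$

is an isometry, by orthogonality of characters. Applying it, measuring the mask $\xi$ and discarding $e$ reproduces Eve's real state.

Now fix $e$ and the randomness of the codes. Bob's announcements are then fixed, and so is the difference between the two retained strings. This difference vanishes only if his announcements about all pairs are correct. In that case those about longer blocks, which are sums of them, are correct too. A nonzero difference passes step 6 with probability at most $\eta$.

It remains to bound the secrecy error when all announcements are correct. The keys are then equal, and $T$ is a function of $e$ alone. Let $W\subseteq\mathbb F_2^N$ consist of the vectors that are constant on every odd pair. The parities of the retained string are exactly the values $a\cdot x$ with $a\in W$. The disclosed parities span a subspace $C\subseteq W$ that contains the indicator vector of every open block. Their dimensions satisfy

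$$
d:=\dim W-\dim C\ge N-n_1-\lambda .\tag{4}
$$

### S2. Privacy amplification

The next bound is linear in the probability that phase-error estimation fails. Bounds that avoid the customary square root are known [23, 24]. We prove the form needed here directly.

**Lemma 1.** *Let $\mathcal L\subseteq\mathbb F_2^N$ meet at most $2^T$ cosets of $C$ within each coset of $W$, and let $\ell\le d$. Averaged over step 7, the trace distance from an ideal key is at most*

$$
P(z\notin\mathcal L\,|\,e)+\sqrt{2^{\,1+T+\ell-d}} .
$$

*Proof.* Let $D$ be the span of $C$ and the $\ell$ key vectors. Each vector of $W\setminus C$ lies in $D$ with probability $(2^\ell-1)/(2^d-1)\le2^{\ell-d}$.

The key is uniform and independent of the disclosed values. Fix both, and let $x_0$ be a string consistent with them. Eve's state has matrix elements

$$
(-1)^{(z+z')\cdot x_0}\sqrt{P(z|e)P(z'|e)}\;\mathbf 1[z+z'\in D].
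$$

Its average over the key has the same form with $C$ in place of $D$. One diagonal unitary removes the signs from both matrices.

For a set $A$, write $|\psi_A\rangle=\sum_{z\in A}\sqrt{P(z|e)}\,|z\rangle$ and $P_A=P(A|e)$. The difference of the two matrices is a direct sum, over the cosets $\Gamma$ of $D$, of the blocks

$$
\Delta_\Gamma=|\psi_\Gamma\rangle\langle\psi_\Gamma|-\sum_{A\subseteq\Gamma}|\psi_A\rangle\langle\psi_A| ,
$$

where $A$ runs over cosets of $C$. Each block is traceless and has at most one positive eigenvalue, which therefore equals $\frac12\|\Delta_\Gamma\|_1$. This eigenvalue is at most $P_\Gamma$, so the cosets $\Gamma$ that miss $\mathcal L$ contribute at most $P(z\notin\mathcal L|e)$.

In every other $\Gamma$, choose one coset of $C$ that meets $\mathcal L$, and let $R_\Gamma$ be the probability of the rest of $\Gamma$. Bounding the eigenvalue by the Hilbert–Schmidt norm gives

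$$
\tfrac12\|\Delta_\Gamma\|_1\le\Big(\sum_{A\ne A'}P_AP_{A'}\Big)^{1/2}\le\sqrt{2P_\Gamma R_\Gamma}.
$$

By the Cauchy–Schwarz inequality, these blocks contribute at most $(2\sum_\Gamma R_\Gamma)^{1/2}$.

A string $z$ is counted in $\sum_\Gamma R_\Gamma$ only if $z+D$ contains a coset of $C$, other than $z+C$, that meets $\mathcal L$. There are at most $2^T$ such cosets in $z+W$, and each lies in $z+D$ with probability at most $2^{\ell-d}$. Hence $\mathbb E\sum_\Gamma R_\Gamma\le2^{T+\ell-d}$, and Jensen's inequality completes the proof. ∎

### S3. Proof of Theorem 1

**The list.** Fix a pattern $e$ for which $T$ is defined. Among the $n$ correct positions, form the following *groups*:

- the $n_1$ single correct positions of the odd pairs;
- the $n_2$ open error-free pairs;
- the $n_4$ open error-free blocks of length 4.

The groups are disjoint, because an open pair always lies in an odd block of length 4. Call the other correct positions *free*. Let $\mathcal U$ be the set of the $u$ errors outside open odd pairs.

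The *description* of $z$ consists of its values on the free positions, its values on $\mathcal U$, and its restriction to each group up to complementation.

Suppose that $z$ and $z'$ have the same description and that $a=z+z'\in W$. Then $a$ vanishes on the free positions and on $\mathcal U$, and it is constant on every group and on every odd pair. An odd pair that is not open contains a position of $\mathcal U$, so $a$ vanishes on it. Thus $a$ is a sum of indicators of open blocks, and $a\in C$. Within a coset of $W$, the description therefore determines the coset of $C$.

Let $Q$ be the product distribution with $z_i=1$ having probability $r$ on correct positions and $1/(1+2^\beta)$ on $\mathcal U$. Let $\Phi(z)$ be minus the logarithm of the $Q$-probability of the description of $z$, and put

$$
\mathcal L=\{z:\Phi(z)\le T\}.
$$

At most $2^T$ descriptions have probability at least $2^{-T}$, so Lemma 1 applies to $\mathcal L$.

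Complementing a pattern of weight $w$ on a group of size $m$ multiplies its probability by $\kappa^{2w-m}$. Hence

$$
\Phi=\Phi_0+u\log(1+2^{-\beta})+\beta j,\qquad \Phi_0=-\log Q(z_{\rm c})-G .\tag{5}
$$

Here $z_{\rm c}$ is the restriction of $z$ to the correct positions, $j$ is its weight on $\mathcal U$, and $G$ is the sum of $G_m(w)$ over all groups.

**The law of the errors.** Hadamard gates on both qubits of round $i$ exchange $e_i$ and $z_i$. Averaged over the bases and the permutation, $(e,z)$ is thus obtained by drawing from a distribution fixed by Eve, exchanging each pair $(e_i,z_i)$ with probability $1/2$, and permuting the positions uniformly.

Let $t_0$ and $t_1$ be the weights of $z$ on the correct and the erroneous positions. Given $(e,t_0,t_1)$, the string $z$ is uniform among those with these weights. We need three estimates.

*(i) The number of phase errors.* Put $k'=k-t_1$. The number $t_0+k'$ of positions with $e_i\ne z_i$ is unchanged by the exchanges, and given this number, $t_0$ is binomial with parameter $1/2$. By Hoeffding's inequality [25], $t_0-k'\le\sqrt{2\Lambda(t_0+k')}$ except with probability $\eta$. Solving for $t_0$ gives

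$$
t_0\le k'+\Lambda+\sqrt{\Lambda^2+4\Lambda k'}\le t-t_1 .\tag{6}
$$

*(ii) The correct positions.* Fix $e$ and $t_0\le t$, and let $\rho=t_0/n\le r$. First let the bits of $z_{\rm c}$ be independent with mean $\rho$. Then $G$ is a sum of independent nonnegative terms. Each $G_m$ increases with $w$, so their second moments sum to at most $V=\sum_mn_mv_m$. From $\exp(-y)\le1-y+y^2/2$ for $y\ge0$, we obtain

$$
\mathbb E_\rho\exp[-\theta(G-\mathbb E_\rho G)]\le\exp(\theta^2V/2)\qquad(\theta\ge0).
$$

The event $G<\mathbb E_\rho G-\sqrt{2\Lambda V}$ therefore has probability at most $\eta$.

Since $G$ increases with $z$, the probability of this event at fixed weight does not increase with the weight. A binomial variable with integer mean $t_0$ is at most $t_0$ with probability at least $1/2$ [26]. At weight exactly $t_0$, the event thus has probability at most $2\eta$. At that weight, $-\log Q(z_{\rm c})$ equals its mean under independent sampling. Hence, except with probability $2\eta$,

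$$
\Phi_0\le M(\rho)+\sqrt{2\Lambda V},\qquad M(\rho):=\mathbb E_\rho\Phi_0 .\tag{7}
$$

By definition, $M(r)=n\,h(r)-\sum_mn_mg_m$. The free positions contribute to $M$ a linear function of $\rho$ with slope $cn$, and groups of size 1 contribute zero.

For a larger group, let $\varphi_w$ be minus the logarithm of the $Q$-probability of a weight-$w$ pattern together with its complement. That probability is proportional to $\kappa^{w-m/2}+\kappa^{m/2-w}$, so $\varphi_w$ increases for $w\le m/2$. With $y=\rho(1-\rho)$, groups of sizes 2 and 4 contribute, respectively,

$$
\varphi_0+2y(\varphi_1-\varphi_0),\qquad \varphi_0+(4y-2y^2)(\varphi_1-\varphi_0)+6y^2(\varphi_2-\varphi_1).
$$

Both are nondecreasing for $\rho\le1/2$. Together with Eq. (6), this gives

$$
M(\rho)\le M(r)-c\,(t-t_0)\le M(r)-c\,t_1 .\tag{8}
$$

*(iii) The erroneous positions.* Given $(e,t_1)$, the weight $j$ is hypergeometric with $t_1$ draws and mean $t_1u/k$. Hoeffding's inequality for sampling without replacement [25] gives $j\le t_1u/k+\sqrt{\Lambda t_1/2}$ except with probability $\eta$. Maximizing over $t_1$, we then have

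$$
\beta j-c\,t_1\le\beta\sqrt{\Lambda t_1/2}-(c-\beta u/k)\,t_1\le\frac{\beta^2\Lambda}{8(c-\beta u/k)} .\tag{9}
$$

**Conclusion.** Equations (5)–(9) give $\Phi\le T$ except with probability $4\eta$. By Eqs. (2) and (4), the square root in Lemma 1 is at most $\eta$ whenever $\ell>0$. We average Lemma 1 over the bases, the permutation, $e$ and the codes, and add the verification error of Section S1. The total distance is at most $4\eta+\eta+\eta=\varepsilon$. ∎

### S4. Proof of Theorem 2

In every round, Eve prepares

$$
\sqrt{1-2q}\,|B_{0,0}\rangle|00\rangle+\sqrt q\,|B_{1,0}\rangle|10\rangle+\sqrt q\,|B_{0,1}\rangle|01\rangle
$$

and keeps the last two qubits. This attack, also used in the threshold proofs [17–19], produces the stated data.

After the bases are announced, she keeps only one qubit $J$: the second in a $Z$ round and the first in an $X$ round. She keeps nothing in a mismatched round. A key that is secure against Eve remains secure after she discards these systems.

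By symmetry, it suffices to consider a $Z$ round with outcomes $x$ and $y$. If $x\ne y$, then $J$ is in the state $|0\rangle$. If $x=y$, it is in the pure state proportional to $\sqrt{1-2q}\,|0\rangle+(-1)^x\sqrt q\,|1\rangle$. Hence $H(XYJ)=1+h(q)$. Conditioned on $x$ alone, the state of $J$ is

$$
\begin{pmatrix}1-q&(-1)^x\sqrt{q(1-2q)}\\(-1)^x\sqrt{q(1-2q)}&q\end{pmatrix},
$$

and the same holds for $y$. The determinant is $q^2$, so the smaller eigenvalue is $\mu=(1-\sqrt{1-4q^2})/2$. Thus $H(XJ)=H(YJ)=1+h(\mu)$ and $H(J)=h(q)$, which gives

$$
I(X;Y|J)=H(XJ)+H(YJ)-H(XYJ)-H(J)=U(q).
$$

Let $A$ and $B$ denote all the data and private randomness of Alice and Bob, let $\mathbf J$ denote all the kept qubits, and let $\Pi$ be the transcript. The rounds are independent and mismatched rounds contribute nothing, so initially $I(A;B|\mathbf J\Pi)=NU(q)$.

If $M$ is a message computed from $A$ and $\Pi$, then

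$$
I(A;B|\mathbf J\Pi)=I(M;B|\mathbf J\Pi)+I(A;B|\mathbf J\Pi M)\ge I(A;B|\mathbf J\Pi M),
$$

and likewise for Bob's messages. By data processing, the final keys satisfy $I(K_A;K_B|\mathbf J\Pi)\le NU(q)$.

For ideal keys, this quantity equals $\mathbb E[\ell]$. It is a difference of two conditional entropies of $K_A$, which takes fewer than $2^{N+1}$ values. By Winter's continuity bound [27], each changes by at most $2\varepsilon(N+1)+(1+\varepsilon)h\big(\varepsilon/(1+\varepsilon)\big)$ between states at trace distance $\varepsilon$. The last term is at most 2, and Eq. (3) follows. ∎

### S5. Evaluation at the operating point

**Nominal counts.** Let $p_j=[1-(1-2q)^{2^j}]/2$ be the probability that a block of length $2^j$ is odd, and let $\sigma_j$ be the probability that such an odd block is open.

An odd block has an odd parent exactly when its sibling is even. It is equally likely to be either half, and whether an odd parent is open depends only on the errors outside it. Hence

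$$
\sigma_5=1,\qquad\sigma_j=(1-p_j)\,\frac{1+\sigma_{j+1}}2 .
$$

An error-free block has an odd parent exactly when its sibling is odd. The same reasoning gives

$$
\frac{n_1}N=\frac{p_1}2,\qquad \frac{n_2}N=\frac{(1-q)^2p_1(1+\sigma_2)}4,\qquad \frac{n_4}N=\frac{(1-q)^4p_2(1+\sigma_3)}8,\qquad \frac uN=q^2+\frac{p_1(1-\sigma_1)}2 .
$$

For $q=0.0478$, we have $h(q)=0.276977$ and the following values.

| $j$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $p_j$ | 0.091030 | 0.165488 | 0.276203 | 0.399830 | 0.479932 |
| $\sigma_j$ | 0.753940 | 0.658889 | 0.579099 | 0.600170 | 1 |

**Disclosed bits.** Per sifted pair, the directly disclosed parities number $1/32+\sum_{j=2}^52^{-j}p_j=0.147134$. By the chain rule for the entropy of $e$, the five syndromes have total Shannon length

$$
S=h(q)-\frac{h(p_5)}{32}-\sum_{j=1}^52^{-j}p_j=0.084364
$$

per sifted pair. Including the 36 verification bits, $\lambda=(0.147134+fS)N+36$.

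Random codes attain $f=1$ with an overhead of at most 64 bits per syndrome. For a string of length $b<2^{23}$, assign to each candidate error pattern $v$ the length

$$
L(v)=\lceil b\,h(|v|/b)+\log(b+1)+40\rceil .
$$

Alice sends random parities until Bob finds a candidate $v$ that agrees with the first $L(v)$ parity differences. He stops no later than the length assigned to the true pattern. He accepts a wrong one with probability at most $\sum_v2^{-L(v)}\le2^{-40}$.

**Key length.** For $N=7{,}399{,}488$ and $\varepsilon=10^{-10}$, we have $\Lambda=24.8176$, $k=353{,}696$ and $u=99{,}777$. This gives $t=359{,}646$, $r=0.051044$ and $c=3.2362$. The group terms are as follows.

| $m$ | $n_m$ | $g_m$ | $v_m$ |
|---|---|---|---|
| 1 | 336,789 | 0.290816 | 0.9458 |
| 2 | 253,280 | 0.122614 | 0.2824 |
| 4 | 198,701 | 0.019189 | 0.0519 |

With $\beta=9$, the five terms of Eq. (1) are

$$
T\approx2{,}049{,}027-132{,}812+4{,}458+281+360=1{,}921{,}314 .
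$$

Equation (2) then gives $\ell\approx3.3035\times10^6$ for $f=1.2$. For the random codes above, including their 320 bits of overhead, it gives $\ell\approx3.4280\times10^6$. Dividing by 300 s yields 11.01 and 11.43 kbps.

Letting $N\to\infty$ and then $\beta\uparrow ck/u$, we have $r=q/(1-q)$, and the ideal-code rate becomes

$$
1-h(q)-\frac{1-h(p_5)}{32}-(1-q)h(r)+\sum_m\frac{n_m}Ng_m-\frac uN\log\left(1+2^{-ck/u}\right).
$$

Numerically, this is $0.723023-0.000036-0.273514+0.017692-0.000007=0.46716$. For the upper bound, $\mu=0.002290$ and $U(q)=0.49282$.

**Comparison with Ref. [12].** Let $s$ be the phase-error probability on erroneous positions, and put $\rho=q(1-s)/(1-q)$. The BB84 rate of Ref. [12] is $\min_s\max\{R_1(s),R_2(s)\}$, where $R_2\le(1-p_1)/2$ and

$$
R_1(s)=1-h(q)-(1-q)h(\rho)-q\,h(s)+q(1-q)\,h\big(\rho+s-2\rho s\big).
$$

At $q=0.0478$, we have $R_2<0.455$ and $R_1(0.005)=0.46224$. The latter value bounds their rate from above and is the entry in Table I.

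For small $q$, write $R_1-[1-2h(q)]=I+q(1-q)\,h(\rho+s-2\rho s)$. Here $I\ge q\,D(s\|q)$ is the mutual information between the bit and phase errors, and $D$ is the binary relative entropy. If $s\le1/2$, the argument of $h$ lies in $[q,1/2]$, so the gain is at least $q(1-q)h(q)$. If $s>1/2$, then $I=\Omega(q\log(1/q))$. In both cases the gain is at least $(1-o(1))\,q^2\log(1/q)$.
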